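# Covering the parameter space with extremal ratchet currents using one periodic waveform

Claude

*Autonomous unpublished manuscript*

**Abstract.** The aim of this work is to determine how far periodic perturbations can enlarge the parameter domains in which a dissipative ratchet mapping carries large ratchet currents (RCs). A period-2 force is known to enlarge them by about 78%, to 17.4% of a reference window. We combine a periodic shift of the potential with a zero-mean force that scales with the kick strength, and prove that: (i) at sufficiently low temperature $T>0$, one waveform yields large RCs on 100% of the window, for every initial condition; (ii) at $T=0$, the covered fraction can be made arbitrarily close to 100%, a gain of more than 800%; and (iii) the RC in (i) differs from the extremal value allowed by force balance by order $[T\ln(1/T)]^{2/3}$, and no zero-mean periodic perturbation improves this order. We also prove that a force independent of the kick strength cannot give nearly extremal RCs throughout the window. The temperature threshold in (i) is not computed.

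## I. Introduction

Directed transport without a mean applied force, the ratchet effect, occurs in molecular motors, superconducting devices and cold atoms [1]. A standard model with inertia and dissipation is the kicked Ratchet Mapping (RM), with kick strength $K$ and dissipation parameter $\gamma$. It displays chaos and coexisting attractors [2]. Its large RCs are found inside Isoperiodic Stable Structures (ISSs) of the $(K,\gamma)$ plane [3], which thermal noise erodes [4].

Da Silva, Manchein and Beims [5] duplicated ISSs with a period-2 force. They measured numerically the fraction of the window
$$W_0=\{4\le K\le 7,\ 0.5\le\gamma\le0.9\}$$
in which the current satisfies $\mathcal J<-5$. Without the force, this fraction is 10.9%, 9.8% and 3.2% at $T=0$, $10^{-5}$ and $10^{-3}$. The force raises the last two values to 17.4% and 5.7%, a gain of about 78%. A later study with Nicolau [6] obtained gains of 85% for a Langevin ratchet and 230% for stable domains of the Hénon map. We know of no larger enlargement for the RM.

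Here we prove that, at low temperature, a single waveform covers the whole window. At every point it gives a current close to the extremal value
$$\mathcal J_*=-\frac{3K}{2(1-\gamma)},$$
which ranges from $-12$ to $-105$ on $W_0$. There are two differences from Ref. [5]. First, our waveform shifts the potential and adds a force proportional to $K$, instead of adding a fixed force. We show that dependence on $K$ is necessary for currents of this size. Second, we treat $T=0$ and all sufficiently small $T$, and we do not show that this range includes $10^{-5}$ or $10^{-3}$.

Several ingredients have precedents. Choosing a force so that a prescribed orbit solves the equations of motion is the entrainment control of Hübler, Lüscher and Jackson [7]. A long stay near depinning, balanced by a short strong push, appears in Lade's optimization of overdamped adiabatic ratchets [8]. Phase modulation is a standard tool for optical lattices [9]. One input that sends all states to the same place is a synchronizing word in automata theory [10]. Thermal corrections of the form $(T\times\text{logarithm})^{2/3}$ are known for activation under a ramped force [11]. Our contributions are the simultaneous capture of all states for all parameters of the RM, and bounds valid for arbitrary waveforms.

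The paper has the following structure. Section II presents the model and the capture mechanism. Section III constructs the waveform and proves the main result. Section IV bounds what other perturbations can achieve, and Sec. V gives our conclusions.

## II. Theoretical explanation about the capture of trajectories

The current is proportional to the mean force exerted by the potential. It is therefore extremal when the particle spends nearly all its time where this force is most negative. A stable orbit is easily placed there, but its immediate basin is small and other attractors may compete with it. The main task is to bring every trajectory to this orbit without knowing the state or the parameters.

### A. The discrete-time model

The RM of Ref. [5] is
$$p_{n+1}=\gamma p_n+Kf(x_n)+\sigma\zeta_n+F_n,\qquad x_{n+1}=x_n+p_{n+1},\tag{1}$$
with $f(x)=\sin x+\frac12\cos2x$ and $\sigma^2=2(1-\gamma)T$. The $\zeta_n$ are independent standard Gaussian variables, and $F_n$ is periodic with zero mean. The parameters $\lambda=(K,\gamma)$ range over any rectangle
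$$W=[K_-,K_+]\times[\gamma_-,\gamma_+]\subset(0,\infty)\times(0,1).$$
Constants depend only on $W$ unless stated otherwise.

The initial conditions (ICs) may be one point or any distribution with bounded support. We write $\langle\cdot\rangle$ for the long-time average of the expectation over noise and ICs, so that $\mathcal J=\langle p_n\rangle$. Upper bounds refer to the upper limit of this average, and lower bounds to its lower limit.

Put $g=f+\frac32$. Since $g(-\frac\pi2+\xi)=(1-\cos\xi)(2+\cos\xi)$,
$$1-\cos\xi\le g(-\tfrac\pi2+\xi)\le\tfrac32\xi^2,\qquad 0\le g\le\tfrac94.\tag{2}$$
Averaging Eq. (1) gives the force balance
$$\mathcal J=\mathcal J_*+\frac{K}{1-\gamma}\langle g(x_n)\rangle\ \ge\ \mathcal J_*.\tag{3}$$

A *waveform* is a pair of $k$-periodic sequences $(\theta_n,w_n)$, both independent of $K$ and $\gamma$, with $\sum_{n=0}^{k-1}w_n=0$. It acts through
$$v_{n+1}=\gamma v_n+K[f(y_n+\theta_n)+w_n]+\sigma\zeta_n,\qquad y_{n+1}=y_n+v_{n+1}.\tag{4}$$
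Thus the kicking potential is shifted and tilted in the same way for all parameters. With $x_n=y_n+\theta_n$, Eq. (4) is exactly Eq. (1) with the zero-mean force
$$F_n=Kw_n+(\theta_{n+1}-\theta_n)-\gamma(\theta_n-\theta_{n-1}),\tag{5}$$
and the two descriptions have the same current.

Except at one step per period, we take $w_n=-f(\theta_n)$. Then
$$v_{n+1}=\gamma v_n+Kh(\theta_n,y_n)+e_n,\qquad h(\theta,y)=f(\theta+y)-f(\theta),\tag{6}$$
with $e_n=\sigma\zeta_n$. It is convenient to allow arbitrary disturbances $e_n$ as well.

We regard $z=(y,v)$ as a point of the cylinder and set $\|z\|=\operatorname{dist}(y,2\pi\mathbb Z)+|v|$. Each step is globally Lipschitz, uniformly in $\theta$ and $\lambda$, and fixes the origin when $e_n=0$. The compact set
$$Z=\{|v|\le3(K_++1)/(1-\gamma_+)\}$$
is mapped into itself when $|e_n|\le1$. We call a finite sequence of phases in $[-\pi,\pi]$ a *word*.

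### B. Holding trajectories near the extremal force

Define
$$\vartheta_\delta=-\frac\pi2-\delta,\qquad B=\frac1{1-\sqrt{\gamma_+}},\qquad \delta_0=\min\Big\{\frac12,\frac1{3K_+B^2}\Big\}.$$
For the constant phase $\vartheta_\delta$ with $0<\delta\le\delta_0$, Eq. (6) reads
$$y_{n+1}=(1+\gamma-\kappa)y_n-\gamma y_{n-1}+\rho(y_n)+e_n,$$
where $y_{-1}=y_0-v_0$. Here $\kappa=K(\sin\delta+\sin2\delta)\in[2K\delta,3K\delta]$, and $|\rho(y)|\le\frac32Ky^2$ because $|f''|\le3$.

Since $0<\kappa\le(1-\sqrt\gamma)^2$, the characteristic roots satisfy $0<\mu_-\le\sqrt\gamma\le\mu_+<1$. The response function $G_n=\sum_{i=0}^n\mu_+^i\mu_-^{n-i}$ therefore obeys
$$0\le G_n\le\frac1{1-\sqrt\gamma},\qquad\sum_{n\ge0}G_n=\frac1\kappa.\tag{7}$$
Let $\eta_n=\sum_{j<n}G_{n-1-j}e_j$ be the linear response to the disturbances.

**Lemma 1.** *For the constant phase $\vartheta_\delta$, the following statements hold uniformly on $W$.*

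*(a) If $\|z_0\|\le\delta/(24B)$ and $|\eta_n|\le\delta/6$ for $n<H$, then $g(x_n)\le\frac83\delta^2$ for $n<H$.*

*(b) There are an open ball $V_\delta$ around the origin and an integer $n_\delta$ such that, without disturbances, $n_\delta$ steps at least halve $\|z\|$ on $V_\delta$.*

*Proof.* Take the representative of $y_0$ nearest to zero. For $n\ge1$,
$$y_n=G_ny_0-\gamma G_{n-1}y_{-1}+\sum_{j<n}G_{n-1-j}\rho(y_j)+\eta_n.$$
The first two terms contribute at most $2B\|z_0\|\le\delta/12$. If $|y_j|\le\delta/3$ for $j<n$, the sum contributes at most $\frac32K(\delta/3)^2/\kappa\le\delta/12$. Hence $|y_n|\le\delta/3$ by induction, and Eq. (2) gives (a).

For (b), we have $G_n\le(n+1)\mu_+^n$ and $\max_W\mu_+<1$. So some iterate has derivative of norm at most $1/4$ at the origin for all $\lambda\in W$. Its second derivatives are uniformly bounded, which gives the ball. ∎

### C. Capturing all states for all parameters

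**Lemma 2.** *Without disturbances, for each $\lambda$ and $z$ there are words that bring $z$ arbitrarily close to the origin.*

*Proof.* Direct substitution gives
$$h(-y/2,y)=2\sin(y/2),\qquad h(\pi-y/2,y)=-2\sin(y/2).$$
By continuity, the phase can be chosen to give $h$ any value of modulus at most $2|\sin(y/2)|$.

The quantity $\Xi=y+\gamma v/(1-\gamma)$ changes by $Kh/(1-\gamma)$ in one step. Choose the representative of $y$ so that $0\le\Xi<2\pi$. Under steps with $h=0$, the state converges to $(\Xi,0)$.

If $\Xi>0$, use such steps until $2|\sin(y/2)|\ge\sin(\Xi/2)$. One further step can then lower $\Xi$ by $\min\{\Xi,K\sin(\Xi/2)\}$. Under repetition $\Xi$ decreases, and its limit is zero because the decrement is continuous and positive on $(0,2\pi)$. Stop when $\Xi$ is small enough, and finish with steps having $h=0$. ∎

These words depend on the state and the parameters. We remove this dependence in two stages.

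**Lemma 3.** *There are constants $r,C_1>0$ and words $\Omega_1,\dots,\Omega_q$, all rearrangements of the same $L$ phases, with the following properties. Here $\lambda\in W$ is arbitrary, and $\bar e$ is the largest $|e_n|$ during the word.*

*(a) If $\|z\|\le r$, then $\|\Omega_iz\|\le\frac12\|z\|+C_1\bar e$ for every $i$.*

*(b) If $z\in Z$, there is an index $i=i(\lambda,z)$ for which $\|\Omega_iz\|\le\frac r2+C_1\bar e$.*

*Proof.* First let $e_n=0$ and $V=V_{\delta_0}$. By Lemma 2, the open sets $\{(\lambda,z):\omega z\in V\}$, indexed by words $\omega$, cover the compact set $W\times Z$. Select a finite subcover $\omega_1,\dots,\omega_q$, and let $i(\lambda,z)$ be the first index that works.

Let $\Lambda$ be a common Lipschitz constant of these words, and write the radius of $V$ as $2\Lambda r$. Append to each word $mn_{\delta_0}$ steps of phase $\vartheta_{\delta_0}$, where $2^m\ge4\Lambda$. All words fix the origin, so Lemma 1(b) shows that the extended words satisfy (a) and (b).

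Let $\Omega_i$ apply all the extended words in cyclic order, starting with the $i$th. This preserves (a) and (b). Finally, by the Lipschitz property, disturbances move the endpoint by at most $C_1\bar e$. ∎

We call one application of some $\Omega_i$ a *round*. A randomly chosen round may capture a trajectory, and no round releases one already captured.

**Lemma 4.** *For each sufficiently small $T>0$ there is one word, of length $N=O(\ln(1/T))$, such that*
$$\Pr\big(\|z_N\|>3C_1T^{2/5}\big)\le3T\qquad\text{for all }(\lambda,z_0)\in W\times Z.$$

*Proof.* Let $M=\lceil10q\ln(1/T)\rceil$. Apply $M$ rounds with independent, uniformly distributed indices, and say that they *fail* if they end with $\|z\|>r$.

The probability that $|e_n|>T^{2/5}$ for some $n<2ML$ is at most $4ML\exp(-T^{-1/5}/4)\le T^{10}$. Outside this event, the state stays in $Z$ and $C_1\bar e\le r/2$. Given the past, each round has the index of Lemma 3(b) with probability $1/q$. Once this happens, Lemma 3(a) keeps $\|z\|\le r$ at the end of every later round. The failure probability is thus at most
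$$(1-1/q)^M+T^{10}\le2T^{10}.$$

Take a grid of mesh $T^2$ in the four-dimensional set $W\times Z$. It has $O(T^{-8})$ points. Summing over them, we find one deterministic index sequence whose failure probability is $O(T^2)\le T$ at every grid point.

It remains to pass from the grid to all points. Given the previous positions, $y_{n+1}$ is Gaussian with mean $y_n+\gamma v_n+Kh(\theta_n,y_n)$ and variance $2(1-\gamma)T$. Moving $(\lambda,z_0)$ by $O(T^2)$ changes this mean, as a function of the path, by $O(T^2(1+|v_n|))$. It changes the variance by a factor $1+O(T^2)$.

Since $\mathbb Ev_n^2=O(1)$, the relative entropy between the two laws of $(y_1,\dots,y_{ML})$ is $D=O(MLT^3)$. By Pinsker's inequality, the probability of any event changes by at most $\sqrt{D/2}\le T$. The failure probability is therefore at most $2T$ everywhere.

Append $M$ further rounds. Except with total probability $3T$, Lemma 3(a) gives $\|z_N\|\le2^{-M}r+2C_1T^{2/5}\le3C_1T^{2/5}$. ∎

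## III. Covering the parameter space with optimal RCs

**Theorem 1.** *(i) There are $T_0,C>0$ such that, for each $0<T\le T_0$, one waveform of period $k\le2/T$ gives*
$$\mathcal J\le\mathcal J_*+C\,[T\ln(1/T)]^{2/3}$$
*for every $(K,\gamma)\in W$ and every IC.*

*(ii) Let $T=0$, and fix $\varepsilon>0$ and a distribution of ICs. Then one waveform gives $\mathcal J\le\mathcal J_*+\varepsilon$ on a fraction at least $1-\varepsilon$ of the area of $W$.*

*Construction.* A period has length $k=R+N+H$ and consists of three stages:

1. *Release:* $R$ steps of phase $\vartheta_\delta$.
2. *Capture:* a word of length $N$ made of rounds.
3. *Hold:* $H$ steps of phase $\vartheta_\delta$.

Set $w_n=-f(\theta_n)$ for $0<n<k$, and
$$w_0=-f(\theta_0)+S,\qquad S=\sum_{n=0}^{k-1}f(\theta_n).$$
The pulse $S$ makes the mean of $w_n$ exactly zero. Let $R$ be the least positive integer with $3K_+H\gamma_+^{R-1}\le1$, so that $R=O(\ln H)$. We always take $H\ge R+N$, which gives $|S|\le3H$.

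*Proof of (i).* Use the word of Lemma 4, with
$$H=\lceil1/T\rceil,\qquad\delta^3=\frac{288}{K_-}\,T\ln(1/T).$$

At the end of a release stage, iteration of Eq. (4) expresses $v_n$ as a sum of four terms:

- The term $\gamma^nv_0$ has modulus at most 1 after finitely many periods.
- The forces $Kh$ contribute at most $9K_+/[4(1-\gamma_+)]$.
- All previous pulses contribute at most $1/(1-\gamma_+)$.
- The noise term has variance at most $2T$, so its modulus exceeds 1 with probability at most $2T$.

Hence, in every late period, the capture stage starts in $Z$ with probability at least $1-2T$. By Lemma 4, except with further probability $3T$, the hold stage starts with
$$\|z\|\le3C_1T^{2/5}\le\delta/(24B).$$
The last inequality holds for small $T$.

During the hold stage, $\eta_n$ is Gaussian. By Eq. (7), its variance is at most
$$\frac{\sigma^2}{(1-\sqrt\gamma)\kappa}\le\frac{2T}{K\delta}.$$
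Therefore
$$\Pr\Big(\max_{n<H}|\eta_n|>\frac\delta6\Big)\le2H\exp\Big(-\frac{K\delta^3}{144T}\Big)\le2HT^2\le4T.$$

Lemma 1(a) thus applies with probability at least $1-9T$. Using $g\le9/4$ at all other times and outcomes, we obtain
$$\langle g\rangle\le\frac83\delta^2+\frac94\Big(9T+\frac{R+N}H\Big)=\frac83\delta^2+O(T\ln(1/T)).\tag{8}$$
Equation (3) completes the proof. ∎

*Proof of (ii).* Fix small $\delta$ and $\beta$, on which the constants may now depend. Choose $M$ with $(1-1/q)^M\le\beta^2$. The capture word consists of $M$ rounds to be selected, followed by enough copies of $\Omega_1$ to send the ball of radius $r$ into $V_\delta\cap\{\|z\|\le\delta/(24B)\}$. Then take $H$ large.

Follow the given ICs, and also the trajectory that starts at $z_0=0$. After the first release stage, all of them lie in $Z$. Their states at that time do not depend on the selected rounds, because all rounds contain the same phases and so give the same $S$.

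Call a trajectory *successful* if $\|z\|\le r/2$ after the $M$ rounds. With random indices, Lemma 3 shows that each trajectory is unsuccessful with probability at most $\beta^2$. Average over $W$ and the ICs, and apply Markov's inequality. This yields one index sequence such that, outside a fraction $2\beta$ of $W$, the trajectory from the origin and a fraction at least $1-\beta$ of the ICs are successful.

Fix such a parameter. Any trajectory with $\|z\|\le r$ after the $M$ rounds satisfies Lemma 1(a) during the hold stage. By Lemma 1(b), it ends the period within $Ce^{-cH}$ of the origin.

Compare its next period with the first period of the trajectory from the origin. During the first $R+ML=O(\ln H)$ steps, their distance grows by at most a power of $H$. For large $H$, uniformly in the indices and in $\lambda$, the distance stays below $r/2$. The trajectory therefore again has $\|z\|\le r$ after the $M$ rounds.

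By induction, successful ICs are held in every period, and
$$\langle g\rangle\le\frac83\delta^2+\frac94\Big(\beta+\frac{R+N}H\Big).$$
This can be made arbitrarily small, and Eq. (3) gives (ii). ∎

On $W_0$ we have $\mathcal J_*\le-12$. So, for small $T>0$, the region with $\mathcal J<-5$ occupies **100%** of the window, and the same is true of the region with $\mathcal J<-11.9$. At $T=0$, taking $\varepsilon=0.01$ gives at least 99%. Compared with the unperturbed value of 10.9% reported in Ref. [5], this is a gain of more than **800%**.

The pulse $S$ is large, but it can be avoided in (i) if the force is tuned to known parameters. Any zero-mean periodic force can be written as $F_n=X_{n+1}-(1+\gamma)X_n+\gamma X_{n-1}$ with $X_n$ periodic. Reducing $X_n$ modulo $2\pi$ to $[-\pi,\pi]$ shifts the trajectories by bounded multiples of $2\pi$. The currents and the zero mean are unchanged, and now $|F_n|<4\pi$.

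## IV. Bounding the RCs reached by other perturbations

### A. The unavoidable thermal loss

**Theorem 2.** *There is $c>0$ such that, for all sufficiently small $T>0$,*
$$\mathcal J\ge\mathcal J_*+c\,[T\ln(1/T)]^{2/3}$$
*for every $(K,\gamma)\in W$, every IC and every zero-mean periodic $F_n$, whatever its period, amplitude or dependence on the parameters.*

*Proof.* Define
$$A=\frac{2K_+}{1-\gamma_+}+2+\frac5{K_-},\qquad c_0=\min\Big\{\frac1{10},\frac{1-\gamma_+}{2K_+}\Big\},$$
$$m=\Big\lceil\Big(\frac{6A^2}{(1-\gamma_+)T\ln(1/T)}\Big)^{1/3}\Big\rceil,\qquad u=\frac A{m^2}.$$
For small $T$, we have $1/m\le c_0$ and $u\le(1-\gamma_+)/2$.

Take any block of $2m$ consecutive times and label them $0,\dots,2m-1$. Let $\tilde x_n$ start from the same state as $x_n$ and have the same noise, but feel an additional force $u$. Put $g_n=g(x_n)$, $\tilde g_n=g(\tilde x_n)$ and $D_n=\tilde x_n-x_n$. Then $D_0=D_{-1}=0$ and
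$$D_{n+1}-D_n=\gamma(D_n-D_{n-1})+K(\tilde g_n-g_n)+u.\tag{9}$$
Equation (2) also gives
$$g_n+\tilde g_n\ge2-2|\cos(D_n/2)|\ge\sin^2(D_n/2).\tag{10}$$

We first show that, within the block,
$$\sum g_n\le1/m\quad\Longrightarrow\quad\max\tilde g_n>c_0.\tag{11}$$
Suppose that the sum is at most $1/m$ but every $\tilde g_n\le c_0$. By Eq. (9), $|D_{n+1}-D_n|\le(Kc_0+u)/(1-\gamma)\le1$. By Eq. (10), $\sin^2(D_n/2)\le\frac15<\sin^2\frac12$. Together these imply $|D_n|<1$ throughout the block. Equation (10) then gives $\tilde g_n\ge D_n^2/5-g_n$.

Summing Eq. (9), we find
$$D_n-\gamma D_{n-1}\ge nu-\frac{2K}m+\frac K5\sum_{j<n}D_j^2.$$
In particular, $D_n\ge-2K/[(1-\gamma)m]$ by induction. Using this bound for $D_{n-1}$ yields
$$D_n\ge Y_n:=nu-\frac{2K}{(1-\gamma)m}+\frac K5\sum_{j<n}D_j^2.$$
Our choice of $A$ gives $Y_m\ge(2+5/K)/m$. For $m\le n<2m$, we have $0<Y_n<1$ and $Y_{n+1}\ge Y_n+KY_n^2/5$. Hence
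$$\frac1{Y_{n+1}}\le\frac1{Y_n}-\frac1{1+5/K}.$$
After $m$ steps this gives $1/Y_{2m}<0$, which is impossible. This proves Eq. (11).

Now suppose that $\mathbb E\sum g_n<1/(2m)$. Markov's inequality and Eq. (11) give
$$\Pr(\max\tilde g_n>c_0)\ge\frac12,\qquad\Pr(\max g_n>c_0)\le\frac1{2mc_0}.$$
The additional force amounts to shifting at most $2m$ standard Gaussians by $u/\sigma$. The density of the shifted law with respect to the original one has second moment at most $\exp(2mu^2/\sigma^2)\le T^{-1/6}$. By the Cauchy–Schwarz inequality,
$$\frac14\le\frac{T^{-1/6}}{2mc_0}.$$
The right side tends to zero with $T$, a contradiction.

Every block therefore has $\mathbb E\sum g_n\ge1/(2m)$. Thus $\langle g\rangle\ge1/(4m^2)$, and Eq. (3) gives the theorem. ∎

Consequently, optimizing the force separately at each parameter point cannot improve the order of the loss attained by the single waveform of Theorem 1.

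### B. Forces independent of the kick strength

**Theorem 3.** *Let $T\ge0$, and let $F_n$ be any zero-mean periodic force independent of $K$. For a given distribution of ICs, the set of $(K,\gamma)\in W$ with $\mathcal J\le\mathcal J_*+\varepsilon$ has area at most $C\varepsilon$.*

*Proof.* Fix $\gamma$ and two values $K,\tilde K$ in this set. Run both systems with the same ICs and noise. By Eq. (3), $\langle g_n\rangle$ and $\langle\tilde g_n\rangle$ are $O(\varepsilon)$. Subtracting the two maps gives
$$p_n-\tilde p_n=2\pi\nu+a_n,\qquad\nu=-\frac{3(K-\tilde K)}{4\pi(1-\gamma)},$$
where
$$a_n=-2\pi\nu\gamma^n+\sum_{j<n}\gamma^{n-1-j}(Kg_j-\tilde K\tilde g_j).$$
The $a_n$ are uniformly bounded, and $\langle|a_n|\rangle=O(\varepsilon)$.

Let $\xi_n,\tilde\xi_n\in[-\pi,\pi)$ be the positions measured from $-\pi/2$ modulo $2\pi$, and put $d_n=\xi_n-\tilde\xi_n$. By Eq. (2), $\langle d_n^2\rangle=O(\varepsilon)$. There are integers $l_n$ with $p_n-\tilde p_n=2\pi l_n+d_n-d_{n-1}$, so
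$$2\pi(l_n-\nu)=a_n-d_n+d_{n-1}.$$
The mean square of $l_n-\nu$ is therefore $O(\varepsilon)$. So is the modulus of its mean, because the terms $d_n$ telescope.

Let $l$ be an integer nearest to $\nu$. Every integer $l_n$ satisfies $|l_n-l|\le4(l_n-\nu)^2$. Averaging gives $|\nu-l|=O(\varepsilon)$.

All admissible $K$ thus lie within $O(\varepsilon)$ of the lattice $\tilde K+\frac{4\pi}3(1-\gamma)\mathbb Z$. Their total length is $O(\varepsilon)$, and integration over $\gamma$ finishes the proof. ∎

Theorem 3 covers the perturbations of Ref. [5], for any period and strength. However many ISSs they create, their nearly extremal currents are confined to thin strips.

## V. Summary and conclusions

We proved that one periodic waveform, made of a phase shift and a zero-mean tilt of the kicking potential, gives nearly extremal RCs on an entire parameter window at sufficiently low temperature. For the window of Ref. [5], the area with $\mathcal J<-5$ is 100% for small $T>0$, and arbitrarily close to 100% at $T=0$. The distance to the extremal current has the optimal order $[T\ln(1/T)]^{2/3}$. A force independent of $K$ comes within $\varepsilon$ of that current only on an area $O(\varepsilon)$.

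The capture words come from a compactness argument, so we have no numerical value for $T_0$, and the periods are long. It remains open whether full coverage holds at $T=10^{-5}$ or $10^{-3}$. It also remains open how much area a fixed additive force can reach under the weaker requirement $\mathcal J<-5$.
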